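# Global well-posedness of the three-dimensional periodic fifth-order KP-I equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional KP-I equations
$$\partial_tu-|D_x|^\alpha\partial_xu+\beta\partial_x^3u-\partial_x^{-1}\Delta_yu+u\partial_xu=0$$
on $\mathbb T^3$, and more generally on any product of three lines or circles. We treat every $\alpha>3$. This is the whole mass-subcritical range, and it contains the fifth-order equation $\alpha=4$. We prove global well-posedness in the energy space for data of any size, with unconditional uniqueness and persistence of smoothness. We also show that the underlying Lipschitz estimate fails for $2\le\alpha<5/2$.

## 1. Introduction

The KP-I equation [8] describes long dispersive waves which depend weakly on the transverse variables. Its three-wave resonances make the Cauchy problem quasilinear, and Ionescu, Kenig and Tataru [6] used frequency-dependent time scales to construct its flow in the energy space on $\mathbb R^2$. Periodicity weakens the dispersive effects, so one may ask how much dispersion in $x$ is needed to make up for it. On $\mathbb T^2$, Zhang [16] came within a logarithm of the energy space, Robert [13] reached it for the fifth-order equation, and Bozgan and Radu [1] recently did so for KP-I itself.

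We address this question in three dimensions. Let $\mathbb D=\mathbb K_1\times\mathbb K_2\times\mathbb K_3$, where each $\mathbb K_i$ is $\mathbb R$ or a circle of arbitrary length. We consider real solutions of
$$\partial_tu-|D_x|^\alpha\partial_xu+\beta\partial_x^3u-\partial_x^{-1}\Delta_yu+u\partial_xu=0,\qquad x\in\mathbb K_1,\ y\in\mathbb K_2\times\mathbb K_3, \tag{1.1}$$
with $\beta\in\mathbb R$. For $\alpha=4$ this is the fifth-order model studied by Karpman and Belashov [9]. When $\mathbb K_1$ is a circle, we assume as usual that $u$ has zero mean in $x$.

The equation formally conserves the mass and the energy
$$\mathcal M(u)=\int_{\mathbb D}u^2,\qquad \mathcal E(u)=\int_{\mathbb D}\Big\{(|D_x|^{\alpha/2}u)^2+\beta(\partial_xu)^2+|\partial_x^{-1}\nabla_yu|^2-\frac13u^3\Big\}.$$
These lead to the energy space
$$\mathbf E=\{u\in L^2(\mathbb D):\ |D_x|^{\alpha/2}u\in L^2,\ \partial_x^{-1}\nabla_yu\in L^2\}.$$
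The mass is scaling-critical at $\alpha=3$, and the two conservation laws control the $\mathbf E$ norm of arbitrarily large data exactly when $\alpha>3$. We write $\mathbf E^\infty$ for the space of functions all of whose derivatives lie in $\mathbf E$. On $\mathbb T^3$ it consists of all smooth functions with zero mean in $x$.

Saut and Tzvetkov [14] treated the fifth-order equations on Euclidean space by iteration in Bourgain spaces. They showed in [15] that the corresponding bilinear estimate already fails on $\mathbb T^2$. The closest work in three dimensions is that of Herr, Sanwal and Schippa [4], who take $\beta=0$. On general domains $\mathbb D$ they prove local well-posedness for $\alpha=2$ when
$$\langle D_x\rangle^su_0\in L^2,\qquad\langle D_x\rangle^s\partial_x^{-1}\nabla_yu_0\in L^2,\qquad s>2.$$
They note that the same holds for $2<\alpha<4$, and that it is unclear how to lower $s$ on such domains. Their results at lower regularity, including those for $\alpha=4$, require $y\in\mathbb R^2$. To our knowledge, global well-posedness of (1.1) was open as soon as one transverse variable is periodic, even for smooth data. Our main result is the following.

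**Theorem 1.1.** *Let $\alpha>3$ and $\beta\in\mathbb R$, and let $\mathbb D$ be any of the domains above.*

*(a) For every $u_0\in\mathbf E^\infty$, equation (1.1) has a unique solution $u\in C(\mathbb R;\mathbf E^\infty)$ with $u(0)=u_0$.*

*(b) For every $u_0\in\mathbf E$, there is a solution $u\in C(\mathbb R;\mathbf E)\cap L^\infty(\mathbb R;\mathbf E)$ with $u(0)=u_0$, and it conserves $\mathcal M$ and $\mathcal E$. On any interval $I\ni0$ it is the only solution in $L^\infty(I;\mathbf E)$ with this datum. The map $u_0\mapsto u$ is continuous from $\mathbf E$ to $C([-T,T];\mathbf E)$ for every $T>0$.*

*(c) Two solutions whose data have $\mathbf E$ norm at most $R$ satisfy*
$$\|\langle D_x\rangle^{-1/2}(u_1-u_2)(t)\|_{L^2}\le Ce^{C(R)|t|}\|\langle D_x\rangle^{-1/2}(u_1-u_2)(0)\|_{L^2}. \tag{1.2}$$

For data independent of $y_2$ and $\alpha=4$, we recover the energy-space result of [13], with no auxiliary space in the uniqueness statement. For KP-I on $\mathbb R^2$, unconditional uniqueness is due to Guo and Molinet [2].

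On $\mathbb T^2$, third-order dispersion suffices for a Lipschitz estimate in $L^2$ on bounded sets of the energy space [1]. In three dimensions this is no longer true.

**Proposition 1.2.** *Let $2\le\alpha<5/2$ and $\beta=0$. There is a three-dimensional torus on which, for all $R,T>0$ and $\sigma\in\mathbb R$, the quotient*
$$\sup_{0\le t\le T}\|\langle D_x\rangle^{\sigma}(u_1-u_2)(t)\|_{L^2}\Big/\|\langle D_x\rangle^{\sigma}(u_1-u_2)(0)\|_{L^2}$$
*is unbounded on pairs of solutions with distinct smooth data and $L^\infty([0,T];\mathbf E)$ norms at most $R$.*

We leave open whether (1.2) holds for small solutions when $5/2\le\alpha\le3$.

The proof of Theorem 1.1 uses the short time scales of [6], with the variation norms of [3]. It has three main ingredients.

The first is a count of resonances (Proposition 3.3). Bilinear estimates count the frequencies near a resonant surface, and in three dimensions there are too many of them. We apply the Cauchy–Schwarz inequality as in the Loomis–Whitney inequality, whose use for two-dimensional equations is developed in [6, 11, 12, 16]. This leaves the intersection of two surfaces. At fixed $x$-frequency these are circles whose radii both increase with that frequency, so they can be nearly tangent in only a few slices.

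The second is to estimate differences of solutions at regularity $-1/2$ in $x$, as in [5, 11]. At this regularity the interaction of a low-frequency coefficient with a high-frequency difference cancels exactly. The remaining terms are summable precisely for $\alpha>3$.

The third is an induction on the time scale, which shows that every solution in $L^\infty\mathbf E$ belongs to our short-time space.

We need no frequency-localized energy estimate for the solution itself. As in [1], continuity of the flow comes from the conservation laws and time reversal. Smoothness is obtained by estimating $\partial_tu$ first, a device due to Kato [10].

Section 2 sets up the function spaces, and Section 3 contains the dyadic estimates. The energy and bilinear estimates follow in Sections 4 and 5. Theorem 1.1 is proved in Section 6 and Proposition 1.2 in Section 7.

**Notations.** Implicit constants may depend on $\alpha$, $\beta$ and $\mathbb D$. Unless stated otherwise, $\alpha>3$. The Fourier variable of $(x,y)$ is $k=(m,n)$, where $m\ne0$ and $n\in\mathbb R^2$. Its *slope* is $v=n/m$. We write $m_k,n_k,v_k$ when several frequencies are present. Set
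$$\phi(m)=m|m|^\alpha+\beta m^3,\qquad\omega(k)=\phi(m)+\frac{|n|^2}m,\qquad\lambda(k)=(\langle m\rangle^\alpha+|v|^2)^{1/2}.$$
We use the norms $\|u\|_{\mathbf E}=\|\lambda\hat u\|_{L^2}$ and $\|u\|_{H^{s,r}}=\|\langle m\rangle^s\langle n\rangle^r\hat u\|_{L^2}$.

With $\mathcal L=\partial_t-i\omega(D)$ and $U(t)=e^{it\omega(D)}$, equation (1.1) reads $\mathcal Lu=-\frac12\partial_x(u^2)$. A *solution* on $I$ is a function in $L^\infty(I;\mathbf E)$ which satisfies the corresponding Duhamel formula. It is weakly continuous in $\mathbf E$.

For dyadic $N\ge2$, $P_N$ is the sharp projection onto $N\le|m|<2N$, while $P_1$ projects onto $0<|m|<2$. We write $u_N=P_Nu$.

Frequency integrals use Lebesgue or counting measure in each coordinate, according to $\mathbb D$, and $|\cdot|$ denotes the resulting measure. The measure of a set of transverse frequencies is at most a constant times the area of its unit neighbourhood in $\mathbb R^2$. In particular,
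$$\text{an annulus of area $A$ and outer radius $r$ has measure }O(1+A+r). \tag{1.3}$$

## 2. Function spaces and first properties

### 2.1. Definitions

Let $I$ be a compact interval and $f:I\to L^2$. The profile of $f$ is $\tilde f(t)=U(-t)f(t)$. We set
$$[f]_I=\sup_{t_0<\dots<t_j\text{ in }I}\Big(\sum_i\|\tilde f(t_i)-\tilde f(t_{i-1})\|_{L^2}^2\Big)^{1/2},\qquad\|f\|_I=\sup_{t\in I}\|f(t)\|_{L^2}+[f]_I.$$
These quantities increase with $I$, and $[f]_{I\cup I'}\le[f]_I+[f]_{I'}$ for adjacent intervals. Bounded Fourier multipliers act boundedly for $\|\cdot\|_I$. So does multiplication by a function of $t$ of bounded variation.

For $0<T\le1$ we define
$$\|f\|_{F^{s,b}(T)}=\sup\big\{N^s\|P_Nf\|_I:\ N\ge1,\ I\subset[0,T],\ |I|\le N^{-b}\big\}.$$
We fix
$$\kappa=\min\Big(\frac{\alpha-3}8,\frac1{20}\Big),\qquad b_0=1+\kappa,\qquad F^s(T)=F^{s,b_0}(T).$$

### 2.2. Basic properties

**Lemma 2.1.** *Let $\alpha\ge2$ and $\gamma=1+3/\alpha$. Then $\mathbf E\subset H^{\alpha/(\alpha+2)}(\mathbb D)$ and*
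$$\|u\|_{L^3}^3\lesssim\|u\|_{L^2}^{3-\gamma}\|u\|_{\mathbf E}^\gamma. \tag{2.1}$$
*If $\alpha>3$, then $\mathbf E\subset L^4$, and upper bounds on $\mathcal M(u)$ and $\mathcal E(u)$ give a bound on $\|u\|_{\mathbf E}$.*

*Proof.* On $\{\lambda\le\Lambda\}$ we have $|m|\le\Lambda^{2/\alpha}$ and $|n|\le\Lambda^{1+2/\alpha}$. This gives the first embedding and shows that the set has measure $O(\Lambda^{2\gamma})$. By Bernstein's inequality,
$$\|u\|_{L^p}\lesssim\sum_{\Lambda\ge1\text{ dyadic}}\Lambda^{\gamma(1-2/p)}\min(\|u\|_{L^2},\Lambda^{-1}\|u\|_{\mathbf E}).$$
Taking $p=3$ gives (2.1). If $\alpha>3$, then $\gamma<2$ and we may take $p=4$. In that case Young's inequality also absorbs the cubic term and the $\beta$ term of $\mathcal E$. ∎

**Lemma 2.2.** *Let $|I|\le1$ and $\|f\|_I\le1$. Extend $\tilde f$ by zero outside $I$, and let $c(\tau)$ be its Fourier transform in time. Let $\tilde f^{>J}$ be the inverse transform of $\mathbf 1_{|\tau|>J}\,c$. Then, for $J>0$,*
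$$\int_{|\tau|\ge J}\|c\|_{L^2}^2\,d\tau\lesssim J^{-1},\qquad\int_{|\tau|\le J}\|c\|_{L^2}\,d\tau\lesssim\log(2+J),\qquad\|\tilde f^{>J}\|_{L^3(\mathbb R;L^2)}\lesssim J^{-1/3}.$$

*Proof.* For $\eta>0$,
$$\int_{\mathbb R}\|\tilde f(t+\eta)-\tilde f(t)\|_{L^2}^2\,dt=\int_0^\eta\sum_{j\in\mathbb Z}\|\tilde f(t+j\eta+\eta)-\tilde f(t+j\eta)\|_{L^2}^2\,dt\lesssim\eta.$$
Plancherel's theorem with $\eta=1/J$ gives $\int_{J\le|\tau|\le2J}\|c\|_{L^2}^2\lesssim J^{-1}$, and hence $\int_{J\le|\tau|\le2J}\|c\|_{L^2}\lesssim1$. The corresponding piece of $\tilde f$ is $O(J^{-1/2})$ in $L^2L^2$ and $O(1)$ in $L^\infty L^2$, so it is $O(J^{-1/3})$ in $L^3L^2$. We sum over dyadic pieces and use $\|c\|_{L^2}\le1$ for $|\tau|\le1$. ∎

### 2.3. Linear estimate

**Lemma 2.3.** *If $f\in C(I;L^2)$ is real and $\mathcal Lf=\partial_xG$ with $G\in L^1(I;L^2)$, then*
$$[f_N]_I\lesssim N\sup_g\Big|\int_I\int_{\mathbb D}Gg\Big|\le N\|G\|_{L^1(I;L^2)},$$
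*where the supremum is over real $g=P_Ng$ with $\|g\|_I\le1$.*

*Proof.* Fix a partition. Pair the increments of $\tilde f_N$ with a sequence $g_i=P_Ng_i$ such that $\sum\|g_i\|_{L^2}^2\le1$. By Duhamel's formula the result is $-\int_I\int G\,\partial_xg$, where $\tilde g=\sum\mathbf 1_{[t_{i-1},t_i)}g_i$. Finally, $\|\partial_xg\|_I\le6N$. ∎

Since $\mathbf E\subset L^4$, a solution with $\|u\|_{L^\infty\mathbf E}\le R$ therefore satisfies
$$\|u_N\|_I\lesssim RN^{-\alpha/2}+R^2N|I|. \tag{2.2}$$
In particular, it belongs to $F^{-1/2}(T)$ and to $F^{\alpha/2,1+\alpha/2}(T)$.

## 3. Dyadic estimates

A *triad* is a triple $(k,p,q)$ with $k=p+q$ and $0<m_q\le m_p$. We integrate over triads with respect to $dp\,dq$. The slope $v_k$ lies on the segment from $v_q$ to $v_p$.

Put $h(m,m')=\phi(m)-\phi(m')-\phi(m-m')$. For $j\in\{p,q\}$, the resonance function $\Omega=\omega(k)-\omega(p)-\omega(q)$ satisfies
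$$\Omega=h(m_k,m_q)-\frac{m_pm_q}{m_k}|v_p-v_q|^2=h(m_k,m_j)-\Big(\frac1{m_j}-\frac1{m_k}\Big)^{-1}|v_k-v_j|^2. \tag{3.1}$$

For dyadic $N\ge1$ and $M\in2^{\mathbb Z}$, let $S_{N,M}$ be the set of triads with $k$ in the support of $P_N$ and $M\le m_q<2M$. If this set is nonempty, then $M\le N$. If moreover $x$ is periodic, then $M\gtrsim1$. Thus an interval of $x$-frequencies of length $O(M)$ always has measure $O(M)$.

We have $h(m_k,m_q)=\int_0^{m_p}\int_0^{m_q}\phi''(s+s')\,ds\,ds'$, so $|h|\lesssim MN^\alpha$ on $S_{N,M}$. There are also $c_0>0$ and a dyadic $N_0\ge2$ such that, for $N\ge N_0$ and all real values in the ranges defining $S_{N,M}$,
$$h(m_k,m_j)\ge c_0MN^\alpha,\qquad\partial_mh(m_k,m_j)=\phi'(m_k)-\phi'(m_k-m_j)\ge0. \tag{3.2}$$
We take $N_0$ large enough that $\omega/m\sim\lambda^2$ for $|m|\ge N_0$ as well. Set
$$L_M=\max\big(4N,\tfrac14c_0MN^\alpha\big),\qquad\mathcal R_{N,M}=S_{N,M}\cap\{|\Omega|\le L_M\}.$$

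For $S\subset S_{N,M}$, write $S^\tau=S\cap\{|\Omega-\tau|\le N\}$. Let $\|S\|$ be the best constant in
$$\int_Sa_1(k)a_2(p)a_3(q)\le\|S\|\prod_i\|a_i\|_{L^2},\qquad a_i\ge0.$$
This quantity is monotone and subadditive in $S$.

**Lemma 3.1.** *We have*
$$\|S\|^2\le\sup_k\big|\{q:(k,k-q,q)\in S\}\big|, \tag{3.3}$$
$$\|S\|^2\le\sup_{q,p'}\big|\{k:(k,k-q,q)\in S,\ (k,p',k-p')\in S\}\big|. \tag{3.4}$$

*Proof.* The first bound is the Cauchy–Schwarz inequality. For the second, apply Cauchy–Schwarz in $k$ alone. It remains to integrate $a_2(p)a_3(q)a_2(p')a_3(q')$ over pairs of triads $(k,p,q),(k,p',q')\in S$. By symmetry, this is at most the integral of $a_3(q)^2a_2(p')^2$ over the same pairs. Use $(k,q,p')$ as variables and integrate first in $k$. ∎

Suppose that $|\Omega|\le L$ with $L\ge L_M$, and fix $k$ and $m_q$. By (3.1), $n_q$ lies in a disc of radius $O((ML)^{1/2})$. Hence (3.3) gives
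$$\|S_{N,M}\cap\{|\Omega|\le L\}\|^2\lesssim M(1+ML). \tag{3.5}$$

In the trilinear integrals below, all functions are real and two of the three factors belong to $L^\infty(I;\mathbf E)$. By truncating in $n$ and using $\mathbf E\subset L^4$, we may assume in the proofs that the Fourier supports are bounded. Set
$$\mathcal T_S=\int_I\int_S\overline{\hat f_1(t,k)}\,\hat f_2(t,p)\hat f_3(t,q)\,dt.$$

**Lemma 3.2.** *Let $S\subset S_{N,M}$, $|I|\le1/N$, $\|f_i\|_I\le1$ and $J\ge2$. Then $|\mathcal T_S|\lesssim|I|\,\|S\|$ and*
$$|\mathcal T_S|\lesssim N^{-1}(\log J)^3\sup_\tau\|S^\tau\|+J^{-1/3}\|S\|. \tag{3.6}$$
*If $|\Omega|>L\ge L_M$ on $S$, then*
$$|\mathcal T_S|\lesssim(NL)^{-1/2}(\log J)^2B+J^{-1/3}\|S\| \tag{3.7}$$
*with $B=\|S\|$. If in addition $|\Omega|\le2L$ on $S$, then (3.7) also holds with*
$$B^2=N^3+N(ML)^{1/2}. \tag{3.8}$$

*Proof.* The first bound follows from the definition of $\|S\|$.

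For the others, translate time so that $I\subset[0,1/N]$. Choose a real Schwartz function $\chi$ with $\chi\ge1$ on $[0,1]$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. Dividing $f_3$ by $\chi(Nt)$ changes its norm by a bounded factor. We may therefore insert $\chi(Nt)$ in $\mathcal T_S$.

Extend the profiles by zero and discard their time frequencies $|\tau|>J$. By Hölder's inequality and Lemma 2.2, the error is $O(J^{-1/3}\|S\|)$. What remains is bounded by a constant times
$$N^{-1}\int_{[-J,J]^3}\int_{S^{\tau_2+\tau_3-\tau_1}}|c_1(\tau_1,k)c_2(\tau_2,p)c_3(\tau_3,q)|\,d\tau_1d\tau_2d\tau_3. \tag{3.9}$$
Lemma 2.2 now gives (3.6).

If $|\Omega|>L\ge4N$, then $|\tau_i|\ge L/4$ for some $i$. Fix the other two time frequencies; integrating over them at the end costs $(\log J)^2$. For each triad, $\tau_i$ ranges over an interval of length $2N$. Cauchy–Schwarz in $\tau_i$ therefore replaces $|c_i|$ by $(2N)^{1/2}\|c_i\|_{L^2(|\tau_i|\ge L/4)}$, a function of the frequency with $L^2$ norm $O((N/L)^{1/2})$. This proves (3.7) with $B=\|S\|$.

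Alternatively, apply Cauchy–Schwarz jointly in $\tau_i$ and the triad, separating $c_i$ from the other two factors. Then (3.7) holds whenever $B^2$ bounds, uniformly in $\tau$, the measure of the fibres of $S^\tau$ over the frequency of $c_i$. We estimate these fibres when $|\Omega|\le2L$.

Suppose that $k$ or $p$ is fixed. For each $m_q$, (3.1) puts $n_q$ in an annulus of area $O(NM)$ and radius $O((ML)^{1/2})$. By (1.3), the fibre has measure $O(M(1+NM+(ML)^{1/2}))$.

Suppose that $q$ is fixed. First restrict $m_p$ to an interval $[jM,(j+1)M)$. This restricts $m_k$ to $[jM,(j+3)M)$, so the sum over $j$ can be done by Cauchy–Schwarz without loss. For each $m_p$, the frequency $n_p$ lies in an annulus of area $O(N^3/M)$ and radius $O(N(L/M)^{1/2})$. The fibre has measure $O(M+N^3+N(ML)^{1/2})$.

Both bounds are dominated by (3.8). ∎

The main estimate of this section is the following.

**Proposition 3.3.** *Uniformly in $\tau\in\mathbb R$,*
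$$\|\mathcal R_{N,M}^\tau\|^2\lesssim N. \tag{3.10}$$
*If $M\ge1$ and $1\le\Lambda\le N$, then also*
$$\|\mathcal R_{N,M}^\tau\cap\{|v_q|\le\Lambda\}\|^2\lesssim M\Lambda. \tag{3.11}$$

*Proof.* If $N<N_0$ or $L_M=4N$, then $M\lesssim1$ and $L_M\lesssim N$. If also $M\ge1$, then $N\lesssim1$. In these cases both claims follow from (3.5).

Otherwise we may assume $|\tau|\le2L_M$, since the set is empty if not. By (3.2), both $h-\tau$ and $h-\Omega$ are then comparable to $MV^2$, where $V=N^{\alpha/2}$.

Split the set into eight parts, on each of which the direction of $v_p-v_q$ lies in a sector of aperture $\pi/4$. We apply (3.4) to one part $S$. Fix $q$ and $p'$, and call $k=(m,mv)$ *admissible* if both $(k,k-q,q)$ and $(k,p',k-p')$ belong to $S$. The inequalities defining $S_{N,M}$ for these two triads confine $m$ to a real interval $\mathcal J$ of length at most $M$.

*Step 1: two growing circles.* For $m\in\mathcal J$ and $j\in\{q,p'\}$, set
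$$r_j(m)=\Big(\frac1{m_j}-\frac1m\Big)^{1/2}\big(h(m,m_j)-\tau\big)^{1/2}.$$
Here $1/m_q-1/m\sim1/M$ and $1/m_{p'}-1/m\sim M/N^2$. Both factors of $r_j$ are nondecreasing in $m$, by (3.2). Differentiating the first factor of $r_{p'}$, we obtain
$$r_q\sim V,\qquad r_{p'}\sim\frac{MV}N,\qquad\frac d{dm}(r_q+r_{p'})\gtrsim\frac VN. \tag{3.12}$$

For admissible $k$, let $\rho_j=|v-v_j|$. By (3.1), we have $\rho_j\sim r_j$ and
$$|\rho_q-r_q(m)|\lesssim\frac N{MV},\qquad|\rho_{p'}-r_{p'}(m)|\lesssim\frac1V. \tag{3.13}$$
In particular, $n=mv$ lies within distance $O(1)$ of the circle $C_m$ with centre $mv_{p'}$ and radius $mr_{p'}(m)\sim MV$.

*Step 2: the position on $C_m$.* Write $v-v_q=\rho_qe$ and $v_{p'}-v=\rho_{p'}e'$. The unit vectors $e,e'$ lie in the same sector. Therefore $d=|v_{p'}-v_q|$, which does not depend on $k$, satisfies $d\ge\max(\rho_q,\rho_{p'})$ and $d\sim V$.

Let $\psi$ be the angle between $e'$ and $v_{p'}-v_q$. It is at most the angle between $e$ and $e'$, and so at most $\pi/4$. The law of cosines gives
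$$2d\rho_{p'}(1-\cos\psi)=\rho_q^2-(d-\rho_{p'})^2=(\rho_q+\rho_{p'}-d)(\rho_q+d-\rho_{p'}). \tag{3.14}$$

Compare the first identity for two admissible points with the same $m$. By (3.13), the right-hand sides differ by $O(N/M)$, and the coefficients $2d\rho_{p'}\sim MV^2/N$ differ by $O(1)$. Hence their angles satisfy
$$|\psi_1^2-\psi_2^2|\lesssim\Big(\frac N{MV}\Big)^2. \tag{3.15}$$

The last factor in (3.14) is comparable to $V$. Thus the function $G(m)=r_q(m)+r_{p'}(m)-d$ satisfies
$$|G(m)|\lesssim\frac{MV}N\psi^2+\frac N{MV}.$$
Let $m_*$ minimize $|G|$ on the closure of $\mathcal J$. By (3.12), $|G(m)|\gtrsim(V/N)|m-m_*|$. It follows that
$$|m-m_*|\lesssim M\psi^2+1\qquad\text{if }M\ge1. \tag{3.16}$$

*Step 3: counting.* Fix $m$. By (3.15), the angles $\psi$ lie in an interval of length $O(N/(MV))$. The admissible $n$ are therefore within distance $O(1)$ of two arcs of $C_m$ of length $O(N)$, and they have measure $O(N)$. This proves (3.10) when $M<1$. When $M\ge1$, it handles the range $|m-m_*|\le C$ for any fixed $C$.

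If $C$ is large and $|m-m_*|>C$, then (3.16) gives $\psi\gtrsim(|m-m_*|/M)^{1/2}$. By (3.15), the two arcs now have length at most a constant times
$$MV\Big(\frac N{MV}\Big)^2\Big(\frac M{|m-m_*|}\Big)^{1/2}=\frac{N^2}V\big(M|m-m_*|\big)^{-1/2}.$$
These slices have total measure $O(M+N^2/V)=O(N)$. This proves (3.10).

For (3.11), both $q$ and $q'=k-p'$ have slope at most $\Lambda$ in modulus. The vectors $v-v_q$ and $v-v_{q'}$ have length comparable to $V$ and directions $e$ and $e'$. Thus $\psi\lesssim\Lambda/V$. Since $M\Lambda^2\le N^3\le V^2$, (3.16) confines $m$ to an interval of length $O(1)$.

For each such $m$, the frequency $n=n_{p'}+n_{q'}$ lies in a disc of radius $2M\Lambda$ and within distance $O(1)$ of $C_m$. This set has measure $O(M\Lambda)$. ∎

We deduce the two trilinear estimates used in the rest of the paper. In both, $f_i=P_{N_i}f_i$ and $N=\max(N_1,N_2,N_3)$.

**Corollary 3.4.** *For every $\varepsilon>0$ there is $\delta>0$ such that, if $|I|\le1/N$,*
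$$\Big|\int_I\int_{\mathbb D}f_1f_2f_3\Big|\lesssim_\varepsilon|I|^\delta N^{-1/2+\varepsilon}\prod_i\|f_i\|_I.$$

*Proof.* Normalize $\|f_i\|_I=1$. Sort the three $x$-frequencies by sign and size. Up to permutations of the $f_i$ and complex conjugation, we must sum $|\mathcal T_S|$ over $M$ and over $L=2^jL_M$, $j\ge0$. Here $S\subset\mathcal R_{N,M}$ if $j=0$, and $S\subset S_{N,M}\cap\{L/2<|\Omega|\le L\}$ if $j\ge1$.

Take $J=L^{12}$, so that $J^{-1/3}\|S\|\lesssim L^{-2}$ by (3.5). We claim that $|\mathcal T_S|$ is bounded by a constant times each of
$$N^{-1/2}(\log L)^3,\qquad N^\alpha L^{-1/4}(\log L)^3,\qquad|I|\min(1,M)^{1/2}NL^{1/2}.$$

The third bound follows from (3.5). For $j=0$, the first follows from (3.6) and (3.10). It implies the second because $L_M\lesssim N^{\alpha+1}$.

For $j\ge1$ we use (3.7). The first bound holds because we can take $B^2\lesssim L$: use (3.5) if $M\le1$, and (3.8) with $L\gtrsim MN^3$ if $M\ge1$. The second holds because (3.8) always gives $B\lesssim N^{3/2}L^{1/4}$.

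The geometric mean of the three bounds, with weights $1-5\delta$, $4\delta$ and $\delta$, is at most
$$|I|^\delta N^{-1/2+C\delta}\min(1,M)^{\delta/2}L^{-\delta/2}(\log L)^3.$$
Summing over $L$ and $M\le N$ costs $O_\delta(\log2N)$. Choose $\delta$ small. ∎

The next estimate recovers a full derivative when the low-frequency factor is a free wave of finite energy.

**Corollary 3.5.** *There is $\delta>0$ such that, if $N_1\le N^{2/5}$, $|I|\le N^{-b_0}$ and $z\in\mathbf E$,*
$$\Big|\int_I\int_{\mathbb D}(U(t)z_{N_1})f_2f_3\Big|\lesssim|I|^\delta N^{-1}\|z\|_{\mathbf E}\|f_2\|_I\|f_3\|_I.$$

*Proof.* Normalize the three norms. By Corollary 3.4 we may assume that $N$ is large. Then the frequency of $z_{N_1}$ is $\pm q$ in every triad. The part of $z$ with $|v|>N$ has $L^2$ norm $O(1/N)$, so Corollary 3.4 also handles this part.

Split the rest of $z_{N_1}$ into pieces $z^\Lambda$, with $\Lambda$ dyadic and $1\le\Lambda\le N$. The piece $z^\Lambda$ has $\Lambda/2<|v|\le\Lambda$, or $|v|\le1$ if $\Lambda=1$. Thus
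$$\|z^\Lambda\|_{L^2}\lesssim\min\big(\Lambda^{-1},\Lambda^{-1/2}N_1^{-3/4}\big).$$
We claim that its contribution is bounded by a constant times each of
$$|I|N_1^{3/2},\qquad N^{-1}N_1^{-1/4}(\log N)^3. \tag{3.17}$$

The Fourier support of $z^\Lambda$ has measure $O(N_1^3\Lambda^2)$, so the first bound is Bernstein's inequality. It implies the second when $N_1=1$.

If $N_1=M\ge2$, the triads lie in $S=S_{N,M}\cap\{|v_q|\le\Lambda\}$, and $\|S\|\lesssim M^{3/2}\Lambda$. Take $J=N^{12}$, which makes the error terms in Lemma 3.2 negligible. By (3.6) and (3.11), the triads with $|\Omega|\le L_M$ contribute at most a constant times
$$N^{-1}(\log N)^3(M\Lambda)^{1/2}\Lambda^{-1/2}M^{-3/4}.$$
By (3.7) with $B=\|S\|$, the others contribute at most a constant times
$$(NL_M)^{-1/2}(\log N)^2M^{3/2}\lesssim N^{-2}M(\log N)^2.$$
Since $M^{5/4}\le N$, this proves (3.17).

Take the geometric mean in (3.17) with weights $1/7$ and $6/7$, and sum over $\Lambda$. The result is $O(N^{-1}(N|I|)^{1/7}(\log N)^4)$. We conclude using $N|I|\le|I|^{\kappa/(1+\kappa)}$ and $N\le1/|I|$. ∎

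From now on we fix $\delta>0$ for which both corollaries hold, with $\varepsilon=\kappa$ in Corollary 3.4.

## 4. Energy estimates

Let $u_1,u_2$ be two solutions on $[0,T]$, with $T\le1$. Their difference $w=u_1-u_2$ solves
$$\mathcal Lw=-\partial_x(uw),\qquad u=\tfrac12(u_1+u_2). \tag{4.1}$$

**Proposition 4.1.** *We have*
$$\|w\|_{L^\infty([0,T];H^{-1/2,0})}^2\lesssim\|w(0)\|_{H^{-1/2,0}}^2+T^\delta\|u\|_{F^{\alpha/2}(T)}\|w\|_{F^{-1/2}(T)}^2.$$

*Proof.* We use the equivalent norm $\|w\|_*=\|\max(1,|D_x|)^{-1/2}w\|_{L^2}$. Let $\mathcal H$ be the bounded multiplier with symbol $im/\max(1,|m|)$. Apply a cutoff in $|m|$ to (4.1), compute the derivative of the squared norm, and remove the cutoff using $uw\in L^\infty L^2$. This gives
$$\|w(t)\|_*^2-\|w(0)\|_*^2=2\int_0^t\!\!\int uw\,\mathcal Hw=\sum_{N_1,N_2,N_3}\int_0^t\!\!\int u_{N_1}\big(w_{N_2}\mathcal Hw_{N_3}+w_{N_3}\mathcal Hw_{N_2}\big).$$

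If $8N_1\le\max(N_2,N_3)$, the two $x$-frequencies of $w$ have opposite signs and modulus at least $1$. The symbols of $\mathcal H$ then cancel, and the term vanishes.

In all other terms, $N_1\sim N=\max(N_1,N_2,N_3)$. Cut $[0,t]$ into $O(N^{1+\kappa})$ intervals of length at most $N^{-b_0}$. By Corollary 3.4, the term is bounded by a constant times
$$T^\delta N^{1+\kappa}N^{-1/2+\kappa}N^{-\alpha/2}(N_2N_3)^{1/2}\|u\|_{F^{\alpha/2}(T)}\|w\|_{F^{-1/2}(T)}^2.$$
Summing over $N_2,N_3\le N$ leaves the power $N^{(3-\alpha)/2+2\kappa}$. This is summable by our choice of $\kappa$. ∎

## 5. Short-time bilinear estimates

Throughout this section $T\le1$, and all solutions have $L^\infty([0,T];\mathbf E)$ norm at most $R$.

**Lemma 5.1.** *Let $b\ge b_0$, and let $u$ be a solution with $\|u\|_{F^{\alpha/2,b}(T)}\le A$. Let $f_i=P_{N_i}f_i$ for $i=2,3$, and $N=\max(N_1,N_2,N_3)$. If $I\subset[0,T]$ and $|I|\le N^{-b}$, then*
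$$\Big|\int_I\int u_{N_1}f_2f_3\Big|\lesssim(A+R+R^2)\,|I|^\delta N^{-1}\|f_2\|_I\|f_3\|_I.$$

*Proof.* If $N_1>N^{2/5}$, then $\|u_{N_1}\|_I\le AN^{-3/5}$, and Corollary 3.4 suffices.

Otherwise, take $t_0\in I$ and write $u_{N_1}(t)=U(t-t_0)u_{N_1}(t_0)+r(t)$. Corollary 3.5 applies to the free wave. By Lemma 2.3, $\|r\|_I\lesssim R^2N_1|I|\le R^2N^{-3/5}$, so Corollary 3.4 applies to $r$. ∎

The following proposition is what makes uniqueness unconditional.

**Proposition 5.2.** *Every solution satisfies $\|u\|_{F^{\alpha/2}(T)}\le C(R)$.*

*Proof.* By (2.2), the bound $\|u\|_{F^{\alpha/2,b}(T)}\le C(R)$ holds for $b=1+\alpha/2$. Suppose that it holds for some $b\in[b_0,1+\alpha/2]$. We prove it with $\max(b_0,b-\delta/2)$ in place of $b$. Finitely many steps then reach $b_0$.

Let $|I|\le N^{-b}$. By Lemma 2.3,
$$[u_N]_I\lesssim N\sup_g\sum_{N_1\le N_2}\Big|\int_I\int u_{N_1}u_{N_2}g\Big|.$$
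In each nonzero term, $N_*=\max(N,N_2)$ is comparable to $N_2$. Cut $I$ into $O((N_*/N)^b)$ intervals of length at most $N_*^{-b}$, and apply Lemma 5.1 on each. Since $b\le1+\alpha/2$, we get
$$[u_N]_I\le C(R)\,N\sum_{N_*\ge N}\Big(\frac{N_*}N\Big)^{1+\alpha/2}\log(2N_*)\,N_*^{-1-\delta-\alpha/2}\le C(R)N^{-\alpha/2-\delta/2}.$$

An interval $I'$ of length at most $N^{-b+\delta/2}$ is a union of $O(N^{\delta/2})$ such intervals $I$. Subadditivity gives $[u_N]_{I'}\le C(R)N^{-\alpha/2}$. Together with $\|u_N(t)\|_{L^2}\lesssim RN^{-\alpha/2}$, this completes the step. ∎

**Proposition 5.3.** *The difference $w$ of two solutions satisfies*
$$\|w\|_{F^{-1/2}(T)}\lesssim\|w\|_{L^\infty([0,T];H^{-1/2,0})}+C(R)T^{\delta/2}\|w\|_{F^{-1/2}(T)}.$$

*Proof.* Let $Y=\|w\|_{F^{-1/2}(T)}$ and $|I|\le N^{-b_0}$. By (4.1) and Lemma 2.3,
$$N^{-1/2}[w_N]_I\lesssim N^{1/2}\sup_g\sum_{N_1,N_2}\Big|\int_I\int u_{N_1}w_{N_2}g\Big|.$$
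Put $N_*=\max(N,N_1,N_2)$.

*Case A: $N_*\le8N$.* Cut $I$ into $O(1)$ intervals of length at most $N_*^{-b_0}$. Apply Lemma 5.1 and Proposition 5.2 to each of the two solutions. These terms contribute at most
$$C(R)N^{-1/2}|I|^\delta\sum_{N_1,N_2\le8N}N_2^{1/2}\,Y\le C(R)|I|^\delta\log(2N)\,Y\le C(R)T^{\delta/2}Y.$$

*Case B: $N_*>8N$.* Now $N_1\sim N_2\sim N_*$. Cut $I$ into $O((N_*/N)^{1+\kappa})$ intervals of length at most $N_*^{-b_0}$. By Corollary 3.4 and Proposition 5.2, the contribution is at most
$$C(R)T^\delta N^{1/2}\sum_{N_*>N}\Big(\frac{N_*}N\Big)^{1+\kappa}N_*^{\kappa-\alpha/2}\,Y\le C(R)T^\delta Y,$$
because $1+2\kappa<\alpha/2$. ∎

## 6. Proof of Theorem 1.1

The equation is invariant under time translations and under $(t,x)\mapsto(-t,-x)$. It therefore suffices to prove estimates for positive times.

### 6.1. Uniqueness

Let $w$ be the difference of two solutions bounded by $R$ in $\mathbf E$. Its $F^{-1/2}(T)$ norm is finite by (2.2). By Propositions 4.1, 5.2 and 5.3, there is $T(R)\in(0,1]$ such that
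$$\|w\|_{L^\infty([0,T];H^{-1/2,0})}+\|w\|_{F^{-1/2}(T)}\lesssim\|w(0)\|_{H^{-1/2,0}}\qquad\text{for }T\le T(R). \tag{6.1}$$
Iterating (6.1) proves uniqueness in $L^\infty(I;\mathbf E)$. It also proves (1.2) for solutions which stay bounded in $\mathbf E$, such as those constructed next.

### 6.2. Existence and continuity

Let $\Pi_j$ be the projection onto $\{1/j\le|m|\le j,\ |n|\le j\}$. The problem
$$\mathcal Lu^j=-\tfrac12\Pi_j\partial_x\big((u^j)^2\big),\qquad u^j(0)=\Pi_ju_0 \tag{6.2}$$
is an ordinary differential equation in $\Pi_jL^2$ which conserves $\mathcal M$ and $\mathcal E$. By Lemma 2.1, its solutions are global, with a bound in $L^\infty(\mathbb R;\mathbf E)$ depending only on $\|u_0\|_{\mathbf E}$.

Their profiles are uniformly Lipschitz in time with values in $H^{-1,0}$. Along a subsequence, therefore, $u^j(t)\rightharpoonup u(t)$ in $\mathbf E$ for every $t$. By Lemma 2.1 and Rellich's theorem, the convergence is strong in $L^2_{\rm loc}$, so $u^j(t)^2\rightharpoonup u(t)^2$ in $L^2$. Passing to the limit in Duhamel's formula, we obtain a global solution $u$. The same compactness argument applies to bounded sequences of solutions of (1.1).

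Weak convergence gives $\mathcal M(u(t))\le\mathcal M(u_0)$. Restart the construction from $u(t)$. By uniqueness it produces the same solution, which gives the reverse inequality. Thus mass is conserved, and $u^j(t)\to u(t)$ in $L^2$. By interpolation, the convergence also holds in $L^3$ and $H^{1,0}$. Lower semicontinuity now gives $\mathcal E(u(t))\le\mathcal E(u_0)$, and restarting from $u(t)$ again gives equality.

Finally, let $z_0^j\to u_0$ in $\mathbf E$ and $t_j\to t$, and let $z^j$ be the solution with datum $z_0^j$. Compactness, uniqueness and equicontinuity of the profiles give $z^j(t_j)\rightharpoonup u(t)$ in $\mathbf E$. Conservation of mass makes the convergence strong in $L^2$, hence in $L^3$ and $H^{1,0}$. Conservation of energy then makes it strong in $\mathbf E$. So $(t,u_0)\mapsto u(t)$ is continuous, which completes the proof of (b) and (c).

### 6.3. Global well-posedness for smooth data

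Let $u_0\in\mathbf E^\infty$, and let $R$ bound the $\mathbf E$ norm of its solution $u$. As in the classical local theory [7], the solutions of (6.2) satisfy
$$\frac d{dt}\|u^j\|_{H^s}^2\lesssim_s\|\nabla u^j\|_{L^\infty}\|u^j\|_{H^s}^2$$
for all integers $s\ge3$. Hence $u$ stays in every $H^s$ as long as its $H^3$ norm stays bounded. During that time $\partial_x(u^2)\in\mathbf E^\infty$, so Duhamel's formula gives $u\in C(\mathbf E^\infty)\cap C^1(H^\infty)$.

Suppose that this regularity breaks down at a finite time $T^*$. Moving the initial time, we may assume $T^*\le T(R)$. We obtain a contradiction by bounding $\|u\|_{H^3}$ on $[0,T^*)$. The constants below may depend on $u_0$ but are uniform on this interval.

*Step 1: the time derivative.* Apply (6.1) to $u(\cdot+\eta)-u$, divide by $\eta$, and let $\eta\to0$. For every $T<T^*$,
$$\|\partial_tu\|_{L^\infty([0,T];H^{-1/2,0})}+\|\partial_tu\|_{F^{-1/2}(T)}\lesssim1. \tag{6.3}$$
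By the equation, $\omega(D)u$ is bounded in $H^{-1,0}$. Recall that $\omega/m\sim\lambda^2$ for $|m|\ge N_0$, while $|n|^2\lesssim1+|\omega|$ for $|m|<N_0$. It follows that
$$\|u(t)\|_{H^{\alpha,0}}+\|u(t)\|_{H^{-2,2}}\lesssim1. \tag{6.4}$$
Moreover,
$$\int\big(\langle m\rangle^\alpha+\langle m\rangle^{-2}|n|^2\big)^{-2}dk\lesssim\int\langle m\rangle^{2-\alpha}dm<\infty. \tag{6.5}$$
Thus $\hat u$ is bounded in $L^1$. In particular, $\partial_xu_N$ is bounded in $L^\infty$ for $N<N_0$, and $\partial_x(u^2)$ is bounded in $L^2$.

*Step 2: $\partial_xu\in L^1L^\infty$.* On $|m|\ge N_0$, the equation reads
$$\partial_xu=\frac m\omega(D)\Big(\partial_tu+\frac12\partial_x(u^2)\Big).$$
By (6.5), the second term is bounded in $L^\infty$. Let $f$ be the part of the first term with $N\le|m|<2N$ and $\Lambda\le\lambda<2\Lambda$. It vanishes unless $\Lambda\gtrsim N^{3/2}$, and its Fourier support has measure $O(N^3\Lambda^2)$. By (6.3),
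$$\|f\|_I\lesssim N^{1/2}\Lambda^{-2}\qquad\text{for }|I|\le N^{-b_0}.$$

Let $z$ have Fourier support in the half of this region where $m>0$. Fix $k$ and $\tau$, and consider the $q$ such that $q,k-q$ lie in this support and $|\omega(q)+\omega(k-q)-\tau|\le N$. By (3.1) and (1.3), they have measure $O(N(N^2+N\Lambda))=O(N^2\Lambda)$. With $\chi$ as in Lemma 3.2, Plancherel's theorem and Cauchy–Schwarz give
$$\|\chi(Nt)(U(t)z)^2\|_{L^2(\mathbb R\times\mathbb D)}^2\lesssim N\Lambda\|z\|_{L^2}^4.$$
Bernstein's inequality then yields $\|U(t)z\|_{L^4(I;L^\infty)}\lesssim N\Lambda^{3/4}\|z\|_{L^2}$. The same holds for $m<0$.

Apply Lemma 2.2 to $f$ with $J=(2\Lambda)^6$. The part with $|\tau|\le J$ is a superposition of modulated free waves, and the tail is estimated by Bernstein's inequality. We obtain
$$\|f\|_{L^1(I;L^\infty)}\lesssim N^{-3b_0/4}N\Lambda^{3/4}\log(2\Lambda)\|f\|_I.$$
Summing over $O(N^{b_0})$ intervals gives
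$$\|f\|_{L^1([0,T^*);L^\infty)}\lesssim N^{(7+\kappa)/4}\Lambda^{-5/4}\log(2\Lambda).$$
This is summable over dyadic $N\lesssim\Lambda^{2/3}$ and $\Lambda\ge1$, since $(7+\kappa)/6<5/4$.

*Step 3: the $H^3$ norm.* The usual one-dimensional energy estimate, integrated in $y$, gives
$$\frac d{dt}\|u\|_{H^{s,0}}^2\lesssim_s\|\partial_xu\|_{L^\infty}\|u\|_{H^{s,0}}^2$$
for every integer $s\ge0$. So $u$ is bounded in every $H^{s,0}$. By interpolation with (6.4), it is bounded in $H^{2,3/2}$.

Now differentiate the equation three times in $y$ and integrate by parts in the top-order term. The other terms have the form $\partial_x(\nabla_yu\,\nabla_y^2u)$. Using $H^{1,1/2}\subset L^4$, we get
$$\frac d{dt}\|\nabla_y^3u\|_{L^2}^2\lesssim\|\partial_xu\|_{L^\infty}\|\nabla_y^3u\|_{L^2}^2+\|u\|_{H^{2,3/2}}\|u\|_{H^{2,5/2}}\|\nabla_y^3u\|_{L^2}.$$
Since $\|u\|_{H^{2,5/2}}\lesssim\|u\|_{H^{12,0}}+\|\nabla_y^3u\|_{L^2}$, Gronwall's lemma bounds $\|u\|_{H^3}$ on $[0,T^*)$. This proves (a). ∎

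## 7. Proof of Proposition 1.2

We concentrate an unstable resonant triad in the extra transverse direction. Here $2\le\alpha<5/2$ and $\beta=0$.

On a torus, (2.1) and a continuity argument show that small data give solutions of (6.2) bounded by $C\|u_0\|_{\mathbf E}$. By compactness they have a limit solution $u$ with the same bound and with $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$.

Let $u_*$ be smooth, with $\mathcal Lu_*+\frac12\partial_x(u_*^2)=F$, and put $w=u-u_*$. Testing the equation for $u$ against $u_*$ and using the mass inequality gives
$$\|w(t)\|_{L^2}^2\le\|w(0)\|_{L^2}^2+\int_0^t\Big(\|\partial_xu_*\|_{L^\infty}\|w\|_{L^2}^2+2\|F\|_{L^2}\|w\|_{L^2}\Big). \tag{7.1}$$

Choose $\nu>0$ such that, for infinitely many integers $N$, there is $n\in\nu\mathbb Z$ with
$$\big|n-\sqrt{2^\alpha-1}\,N^{1+\alpha/2}\big|<N^{-\alpha}.$$
Such $\nu$ form a dense $G_\delta$ set, and $\nu=\sqrt3$ works for $\alpha=2$. We take the periods in $x,y_1,y_2$ to be $2\pi$, $2\pi/\nu$, $2\pi$, and let $N\to\infty$ along this sequence.

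Put $\theta=Nx+2^\alpha N^{\alpha+1}t$. For fixed integers $j\ge1$ and $l$,
$$\mathcal Le^{i(j\theta+lny_1)}=i\big(\mu_{j,l}N^{\alpha+1}+O(1)\big)e^{i(j\theta+lny_1)},\qquad\mu_{j,l}=j(2^\alpha-j^\alpha)-\frac{l^2}j(2^\alpha-1).$$
We have $\mu_{2,0}=\mu_{1,\pm1}=0$, whereas $\mu_{4,0}$, $\mu_{3,\pm1}$ and $\mu_{2,\pm2}$ are negative.

Fix a nonzero $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta\ge0$. For $0\le\varepsilon\le1$, let $a(s,z)$ and $b(s,z)$ solve
$$\partial_sa=-2b^2,\qquad\partial_sb=ab,\qquad(a,b)|_{s=0}=(\zeta,\varepsilon\zeta).$$
This solution is global because $a^2+2b^2$ is conserved. For a small fixed $\eta>0$, set $A=\eta N^{1/4-\alpha/2}$ and $\Gamma=NA$. Since $\alpha<5/2$, we have $\Gamma\to\infty$. Define
$$u_\flat=A\Big(-2a(\Gamma t,\sqrt Ny_2)\sin2\theta+4b(\Gamma t,\sqrt Ny_2)\cos\theta\cos(ny_1)\Big).$$
Then $\|u_\flat(0)\|_{\mathbf E}\lesssim\eta$, uniformly in $N$ and $\varepsilon$. For $\eta$ small, the solution $u^\varepsilon$ with this datum is bounded by $R$ in $\mathbf E$.

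Fix $S>0$ and consider $0\le t\le S/\Gamma$. In $\mathcal Lu_\flat+\frac12\partial_x(u_\flat^2)$, the equations for $a,b$ cancel the terms of size $NA^2$ on the harmonics $(j,l)=(2,0),(1,\pm1)$. The remaining quadratic terms lie on $(4,0)$, $(3,\pm1)$, $(2,\pm2)$ and their conjugates. Dividing them by $-i\mu_{j,l}N^{\alpha+1}$ gives a corrector of amplitude $O(A^2N^{-\alpha})$. Let $u_*$ be the sum of $u_\flat$ and this corrector.

The operator $\partial_x^{-1}\partial_{y_2}^2$ changes amplitudes by a factor $O(1)$. Therefore the residual $F$ of $u_*$ has amplitude $O(A+A\Gamma^2N^{-\alpha-1})=O(A)$. It is supported in $|y_2|\lesssim N^{-1/2}$, so $\|F\|_{L^2}\lesssim_SAN^{-1/4}$. Also $\|\partial_xu_*\|_{L^\infty}\lesssim_S\Gamma$. From (7.1) we deduce
$$\sup_{0\le t\le S/\Gamma}\|u^\varepsilon-u_\flat\|_{L^2}=o(AN^{-1/4})\qquad\text{as }N\to\infty.$$

At $t=0$, the difference $u^\varepsilon-u^0$ is supported on $|m|=N$. At time $S/\Gamma$, which is less than $T$ for large $N$, project the difference onto these same frequencies. For $\varepsilon>0$, the quotient in Proposition 1.2 then has lower limit at least
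$$\frac{\|b(S)\|_{L^2(\mathbb R)}}{\varepsilon\|\zeta\|_{L^2(\mathbb R)}}.$$
As $\varepsilon\to0$, this tends to $\|\zeta e^{S\zeta}\|_{L^2}/\|\zeta\|_{L^2}$, which is unbounded as $S\to\infty$. ∎
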